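# Sharp Dini mean oscillation conditions for gradient continuity in quasilinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö, Lee and Ok proved that solutions of $\operatorname{div}A(x,Du)=0$ are $C^1$ if the $L^\gamma$-mean oscillation of $A$ in $x$ satisfies a Dini condition for some $\gamma>2$. We prove that $\gamma=1$ suffices whenever $D_\xi A$ is Dini continuous in $\xi$. This covers the $p$-Laplacian with coefficients for all $1<p<\infty$, the $p(x)$-Laplacian and the borderline double phase equation. With no extra assumption on $D_\xi A$, some exponent $\gamma_0<2$ suffices. Counterexamples show that both statements are sharp.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$. We study
$$\operatorname{div}A(x,Du)=\operatorname{div}G\quad\text{in }\Omega. \tag{1.1}$$
We write $\langle f\rangle_B$ for the average of $f$ over $B$, and $tB$ for the concentric dilate of a ball $B$. A *modulus* is a concave nondecreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=\mu(0+)=0$.

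The maps $A$ and $G$ are continuous, and $A(x,\cdot)\in C^1(\mathbb R^n\setminus\{0\})$. Continuity in $x$ is in any case forced by the Dini conditions below; see [Sp] and [HLO, Prop. 3.5]. We assume that there are $1<p\le q<\infty$, $L\ge1$ and a function $g(x,t)$, measurable in $x$ and with $g(x,0)=0$, such that
$$
\begin{gathered}
L^{-1}\le g(x,1)\le L,\quad t^{1-p}g(x,t)\text{ is nondecreasing},\quad t^{1-q}g(x,t)\text{ is nonincreasing},\\
|A(x,\xi)|+|\xi||D_\xi A(x,\xi)|\le Lg(x,|\xi|),\qquad D_\xi A(x,\xi)e\cdot e\ge \frac{g(x,|\xi|)}{L|\xi|}|e|^2 .
\end{gathered}\tag{S}
$$
This is the quasi-isotropic $(p,q)$-growth of [HLO], written in terms of its growth function [HLO, Prop. 5.1]. A *weak solution* is a distributional solution $u\in W^{1,1}_{\rm loc}$ with $|Du|\,g(x,|Du|)\in L^1_{\rm loc}$.

For a function $f$, put
$$o_\gamma(f,r)=\sup_{B_r\subset\Omega}\big\langle|f-\langle f\rangle_{B_r}|^\gamma\big\rangle_{B_r}^{1/\gamma}.$$
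We write $f\in \mathrm{DMO}_\gamma$ if $\int_0^1o_\gamma(f,r)\,dr/r<\infty$.

For a ball $B$, let $A_B(\xi)$, $|A|_B(\xi)$ and $g_B(t)$ be the averages in $x\in B$ of $A$, $|A|$ and $g$. Call $\xi$ *admissible for $B$* if $|\xi|\,|A|_B(\xi)\le|B|^{-1}$, and set
$$\vartheta_B(x)=\sup_{\xi\text{ admissible}}\frac{|A(x,\xi)-A_B(\xi)|}{1+|A|_B(\xi)}+|G(x)-\langle G\rangle_B|.$$
We use the following two conditions.

**(D$_\gamma$)** There is a measurable $\theta\ge 0$ with $\int_0^1\theta(r)\,dr/r<\infty$ such that $\langle\vartheta_B^\gamma\rangle_B^{1/\gamma}\le\theta(r)$ for every ball $B$ of radius $r\le1$ with $2B\subset\Omega$.

**(M$_\mu$)** For all $x$, all $\xi\neq0$ and all $|z|\le|\xi|/2$,
$$|D_\xi A(x,\xi+z)-D_\xi A(x,\xi)|\le\mu\Big(\frac{|z|}{|\xi|}\Big)\frac{g(x,|\xi|)}{|\xi|}.$$

For $G=0$, condition (D$_\gamma$) is implied by condition (DMA1)$_\gamma$ of [HLO]. The latter has a Dini function $\omega(r)\le1$ in place of the $1$ in the denominator of $\vartheta_B$.

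### 1.2 Previously known results

Gradient continuity was known in the following cases.

* For linear equations, Dong and Kim [DK] proved it for coefficients and $G$ in $\mathrm{DMO}_1$.
* For the $p$-Laplacian with a Dini continuous coefficient, it is due to Kuusi and Mingione [KM].
* Hästö, Lee and Ok [HLO, Thm. 1.3] proved it under (S) and (DMA1)$_\gamma$ with $\gamma>2$ and $G=0$. They note that $\gamma=1$ is open even for $\operatorname{div}(a(x)|Du|^{p-2}Du)=0$. They expect their result to be close to optimal in the nonlinear case [HLO, Rem. 1.4].
* For standard $p$-growth, Xu and Zhao [XZ] reached $\gamma=2$ when $p\le2$. For $p>2$ they require $\int_0^1o_2(a,r)^{2/p}dr/r<\infty$. They also leave the $L^1$ case open [XZ, Rem. 1.3].
* Lee and Ok [LO] treated the $p$-Laplacian with a coefficient matrix in $\mathrm{DMO}_\gamma$, $\gamma>2$. They require $G\in \mathrm{DMO}_\gamma$ if $p\le2$, and $\int_0^1o_{p'}(G,r)^{p'/2}dr/r<\infty$ if $p>2$.

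The papers [XZ] and [LO] also treat measure data and obstacles, respectively. We do not consider these.

### 1.3 New results

**Theorem 1.** *Let $A$ satisfy (S) and let $u$ be a weak solution of (1.1). Then $u\in C^1(\Omega)$ in each of the following cases.*

*(a) (D$_1$) holds, and (M$_\mu$) holds for a modulus with $\int_0^1\mu(t)\,dt/t<\infty$.*

*(b) (D$_\gamma$) holds for some $\gamma>1$, and (M$_\mu$) holds for some modulus $\mu$.*

*(c) (D$_{\gamma_0}$) holds, where $\gamma_0\in(1,2)$ depends only on $n,p,q,L$.*

Part (c) contains [HLO, Thm. 1.3] and lowers its exponent below $2$. Part (a) gives the Dong–Kim condition for the model equations.

**Corollary 2.** *Let $G\in\mathrm{DMO}_1$. Weak solutions of (1.1) are $C^1$ for each of the following fields.*

1. *$A=(\mathbf M(x)\xi\cdot\xi)^{(p-2)/2}\mathbf M(x)\xi$, where $1<p<\infty$ and $\mathbf M\in\mathrm{DMO}_1$ is symmetric, bounded and uniformly positive definite.*
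2. *$A=|\xi|^{p(x)-2}\xi$, where $1<\inf p\le\sup p<\infty$ and $\int_0^1o_1(p,r)\log(e/r)\,dr/r<\infty$.*
3. *$A=(1+a(x)\log(1+|\xi|))|\xi|^{p-2}\xi$, where $1<p<\infty$, $a\ge0$ is bounded and $\int_0^1o_1(a,r)\log(e/r)\,dr/r<\infty$.*

**Theorem 3.** *Let $n\ge2$. Suppose that either*

*(i) $1\le\gamma<2$, or*

*(ii) $\gamma=1$ and $\mu$ is a modulus with $\int_0^1\mu(t)\,dt/t=\infty$.*

*Then there is a field $A=D_\xi\mathcal E$ on $\mathbb R^n\times\mathbb R^n$, smooth in $\xi$, for which $\operatorname{div}A(x,Du)=0$ has a Lipschitz solution that is not $C^1$. The field satisfies (S) with $g(x,t)=t$, and it satisfies (D$_\gamma$) and (DMA1)$_\gamma$. In case (ii) it also satisfies (M$_{C\mu}$) for some constant $C$.*

Theorems 1 and 3 give two exact criteria.

* In the class of all fields satisfying (S), condition (D$_\gamma$) implies $C^1$ regularity **if and only if $\gamma\ge2$**.
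* In the class of fields that also satisfy (M$_{C\mu}$) for some $C$, condition (D$_1$) implies $C^1$ regularity **if and only if $\mu$ is a Dini modulus**.

Lee and Ok remark that it is not known whether the classes $\mathrm{DMO}_\gamma$ are distinct [LO, Rem. 2.2(iii)]. They are, so lowering $\gamma$ is a strict improvement.

**Proposition 4.** *For every $\gamma\ge1$ there is a bounded function in $\mathrm{DMO}_\gamma$ that lies in no $\mathrm{DMO}_{\gamma'}$ with $\gamma'>\gamma$.*

### 1.4 Method

Where $Du$ is close in mean to a vector $\xi\ne0$, we compare (1.1) with a uniformly elliptic autonomous equation. For that equation we can use the weak type $(1,1)$ estimate, as in [DK], or Meyers' argument [Me]. The difficulty is the set where $Du$ is far from $\xi$, since $Du$ is not yet known to be bounded. The main new step is Lemma 3.2, which bounds the contribution of this set by an arbitrarily small multiple of the excess, even when the excess is measured in weak $L^1$.

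The covering argument in that lemma is in the spirit of [CP] and [AM]. The distinction between degenerate and nondegenerate scales is classical; see, for example, [KM].

The counterexamples use a quantitative form of Faraco's staircase laminates [Fa]. Such laminates have been used to disprove Calderón–Zygmund estimates for nonlinear equations; see [SV] and the references there.

Besides classical linear theory, we use two quoted regularity results, Theorems A and B below. We do not use the $C^1$ theorem of [HLO].

## 2. Preliminaries

In Sections 2–4, $u$ is as in Theorem 1. By Hölder's inequality we may assume $\gamma\le2$, and (D$_1$) holds. Put
$$I(r)=\int_0^r\theta(t)\,\frac{dt}t .$$
Condition (S) has the standard consequences
$$A(x,\xi)\cdot\xi\ge c|\xi|g(x,|\xi|),\qquad (A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\ge c\,\frac{g(x,|\xi|+|\xi'|)}{|\xi|+|\xi'|}|\xi-\xi'|^2. \tag{2.1}$$
In particular, $|A(x,\xi)|$ is comparable to $g(x,|\xi|)$. The averaged pair $(A_B,g_B)$ satisfies (S) with the same constants.

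The first lemma adapts Spanne's argument [Sp]; compare [HLO, Prop. 3.5].

**Lemma 2.1.** *There are $r_1,C>0$ with the following property. If $B$ has radius $r\le r_1$, $2B\subset\Omega$ and $|\xi|\inf_B|A(\cdot,\xi)|\le|B|^{-1}$, then for $x,y\in B$,*
$$|A(x,\xi)-A(y,\xi)|\le CI(r)(1+|A(y,\xi)|),\qquad |G(x)-G(y)|\le CI(r). \tag{2.2}$$

*Proof.* Let $S(\xi)$ and $s(\xi)$ be the supremum and infimum of $|A(\cdot,\xi)|$ on $B$.

Suppose first that $|\xi|S(\xi)\le|B|^{-1}$. Then $\xi$ is admissible for every ball contained in $B$. Choose $t_k\in((3/4)^{k+1},(3/4)^k)$, $k\ge0$, with $\sum_k\theta(t_kr)\le CI(r)$. For $y\in B$, the balls $y+t_k(B-y)\subset B$ are nested and shrink to $y$. Consecutive radii are comparable, and the first ball contains $\frac12B$. Telescoping the averages gives
$$|A(y,\xi)-A_{\frac12B}(\xi)|\le CI(r)(1+S(\xi)).$$
For small $r_1$ this yields $1+S(\xi)\le2(1+s(\xi))$, and (2.2) follows. The same argument applies to $G$.

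In the remaining case, choose $t\in(0,1)$ with $|t\xi|S(t\xi)=|B|^{-1}$. For small $r_1$ we have $|t\xi|\ge1$, so the first case gives $S(t\xi)\le Cs(t\xi)$. By (S),
$$|B|^{-1}\le C|t\xi|s(t\xi)\le Ct^p|\xi|s(\xi)\le Ct^p|B|^{-1}.$$
Hence $t\ge c$, and $|\xi|S(\xi)\le Ct^{-q}|B|^{-1}\le C_0|B|^{-1}$. The first case therefore applies to every ball in $B$ of radius $C_0^{-1/n}r$. Any two points of $B$ are joined by a chain of a bounded number of such balls. ∎

We now state the two quoted results.

**Theorem A** (a special case of [HLO, Thm. 1.2]; for the $p$-Laplacian see [KZ]). *Let $A$ satisfy (S) on a bounded domain $\Omega$. Suppose there is a modulus $\omega\le1$ such that*
$$|A(x,\xi)-A(y,\xi)|\le\omega(r)\big(|A(y,\xi)|+\omega(r)\big) \tag{2.3}$$
*whenever $x,y\in B_r$, $r\le 1$, $B_{2r}\subset\Omega$ and $|\xi|\inf_{B_r}|A(\cdot,\xi)|\le|B_r|^{-1}$. Let $u$ be a weak solution of $\operatorname{div}A(x,Du)=\operatorname{div}A(x,F)$ with $F$ bounded, and put $\Phi=1+|Du||A(x,Du)|$.*

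*Then $\Phi\in L^s_{\rm loc}$ for every $1<s<\infty$. For each $\Omega'\Subset\Omega$, we have $\langle\Phi^s\rangle_B^{1/s}\le C_s\langle\Phi\rangle_{2B}$ for all sufficiently small balls with $2B\subset\Omega'$.*

The hypotheses in [HLO] are called (SA1) and (VMA1). Condition (2.3) gives the first directly, and the second after averaging in $y$.

**Theorem B** ([Li]; in this form [An, Thm. 4.1]). *Let $\bar A,\bar g$ be independent of $x$ and satisfy (S). Let $v$ be a weak solution of $\operatorname{div}\bar A(Dv)=0$ in $2B$, where $B$ has radius $r$. Then*
$$\sup_B|Dv|+r^\alpha[Dv]_{C^\alpha(B)}\le C\langle|Dv|\rangle_{2B},$$
*where $\alpha\in(0,1)$ and $C$ depend only on $n,p,q,L$.*

**Localization.** Theorem 1 is local, so we may replace $\Omega$ by a sufficiently small ball compactly contained in it. By Lemma 2.1, (2.3) then holds with $\omega$ a concave majorant of $\sqrt{CI}$. Since $A(x,\cdot)$ is strictly monotone and coercive, $G=A(x,F)$ for a bounded continuous $F$. So Theorem A applies.

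We shrink $\Omega$ once more. Then $Du\in L^s(\Omega)$ for all $s<\infty$, and (D$_\gamma$) and Lemma 2.1 apply to all sufficiently small balls $B\subset\Omega$.

From now on, a *small ball* is a ball in $\Omega$ whose radius is below a threshold. Thresholds and constants may depend on $A$, $G$, $u$ and the parameters fixed in the statement at hand. They never depend on the ball or on the vector $\xi$.

**Lemma 2.2.** *Let $\kappa\in(0,1]$ and $1<s<\infty$. Let $B$ be a small ball of radius $r$. Then every $\xi$ with $|\xi|\le r^{-1/q}$ is admissible for $B$, and*
$$1+\langle|Du|\rangle_B\le r^{-1/(2q)}, \tag{2.4}$$
$$1+g(x,t)\le C_\kappa\, g(y,t)\qquad(x,y\in B,\ \ \kappa\le t\le r^{-1/q}). \tag{2.5}$$
*If $2B$ is a small ball, then*
$$\langle|Du|^s\rangle_B^{1/s}\le C_s\big(1+\langle|Du|\rangle_{2B}\big). \tag{2.6}$$

*Proof.* If $|\xi|\le r^{-1/q}$, then $|\xi||A(x,\xi)|\le L^2/r\le|B|^{-1}$, because $n\ge2$. This gives admissibility. Inequality (2.5) follows from (2.2) and the bound $g(y,t)\ge\kappa^{q-1}/L$. Inequality (2.4) follows from $Du\in L^{4nq}(\Omega)$.

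By the standard self-improvement of reverse Hölder inequalities [IN], Theorem A gives
$$\langle\Phi^s\rangle_B^{1/s}\le C_s\langle\Phi^{1/q}\rangle_{2B}^{q}.$$
Put $\Lambda=1+\langle|Du|\rangle_{2B}$ and $m=\Lambda g_{2B}(\Lambda)$. By (S), (2.4) and (2.5),
$$c\,m\big((|Du|/\Lambda)^p-1\big)\le\Phi\le C\,m\,(1+|Du|/\Lambda)^q\quad\text{on }2B.$$
These inequalities imply (2.6). ∎

## 3. Approximation and the tail estimate

**Lemma 3.1.** *There is $C_1\ge1$ with the following property. Let $1\le s<\infty$ and $\varepsilon>0$. Let $B$ have radius $r$, let $4B$ be a small ball, and put $\Lambda=1+\langle|Du|\rangle_{4B}$. Then there is $V:B\to\mathbb R^n$ with*
$$\sup_B|V|+r^\alpha[V]_{C^\alpha(B)}\le C_1\Lambda,\qquad\langle|Du-V|^s\rangle_B^{1/s}\le\varepsilon\Lambda .$$

*Proof.* Let $\bar A=A_{2B}$ and $\bar g=g_{2B}$. Let $v$ solve $\operatorname{div}\bar A(Dv)=0$ in $2B$ with boundary values $u$, in the Orlicz–Sobolev space associated with $\bar g$. It exists by monotone operator theory, since $Du\in L^q$. Put
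$$P=Du/\Lambda,\qquad Q=Dv/\Lambda,\qquad h(t)=\bar g(\Lambda t)/\bar g(\Lambda).$$
The number $h(t)$ lies between $t^{p-1}$ and $t^{q-1}$. By (2.6), each moment $\langle|P|^k\rangle_{2B}$ is bounded uniformly over small balls.

Testing the equation for $v$ with $u-v$ and using Young's inequality gives
$$\langle|Q|h(|Q|)\rangle_{2B}\le C\langle|P|h(|P|)\rangle_{2B}\le C .$$
Thus $\langle|Q|^p\rangle_{2B}\le C$. Theorem B gives the first claim for $V=Dv$, with $C_1$ independent of $s$ and $\varepsilon$.

Next set
$$Y=\frac{\bar A(Du)-A(x,Du)+G-\langle G\rangle_{2B}}{\bar g(\Lambda)} .$$
By (2.4) and (2.5), $|Y|\le C(1+|P|)^{q-1}$. Where $|P|\le(2r)^{-1/(2q)}$ we have $|Du|\le(2r)^{-1/q}$, and (2.2) improves this bound by the factor $I(2r)$. Hence
$$|Y|\le C\big(I(2r)+r^{1/(2q)}\big)(1+|P|)^q\quad\text{on }2B .$$

Since $A(x,Du)\in L^{p'}$ and $u-v\in W_0^{1,p}(2B)$, we may also test (1.1) with $u-v$. By (2.1) and Hölder's inequality,
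$$\Big\langle\frac{h(|P|+|Q|)}{|P|+|Q|}|P-Q|^2\Big\rangle_{2B}\le C\langle|Y||P-Q|\rangle_{2B}\le C\big(I(2r)+r^{1/(2q)}\big).$$
On $B$ we have $|Q|\le C_1$. So on $B\cap\{|P-Q|\ge t\}$ the integrand on the left is at least $h(t)t^2/(t+2C_1)$. For each $t>0$, the relative measure of this set therefore tends to $0$ with $r$, uniformly in the centre. Since $\langle|P-Q|^{2s}\rangle_B$ is bounded, the second claim follows. ∎

**Lemma 3.2 (tail estimate).** *Let $\kappa,\delta\in(0,1]$. There is $\eta\in(0,\delta)$ such that the following holds for every $\varepsilon>0$ and every small ball $B$, where the threshold depends on $\varepsilon$. If*
$$|\xi|\ge\kappa,\qquad W=\frac{|Du-\xi|}{|\xi|},\qquad\langle W\rangle_B<40^{-n}\eta,$$
*then*
$$\int_{\frac12B\cap\{W>\delta\}}W^{2q}\,dx\le\varepsilon\,|B\cap\{W>\eta/2\}| .$$

*Proof.* Choose first $t\in(0,1)$ and then $\eta\in(0,\delta)$ so that
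$$3C_1\kappa^{-1}(2t)^\alpha+2\eta t^{-n}\le\delta/2. \tag{3.1}$$
Let $r$ be the radius of $B$. For $y\in\frac12B$ and $r/40\le\rho\le r/2$ we have $\langle W\rangle_{B_\rho(y)}<\eta$. If $y\in\frac12B$ is a Lebesgue point of $W$ with $W(y)>\delta$, there is therefore a largest $\rho_y<r/40$ with $\langle W\rangle_{B_{\rho_y}(y)}=\eta$.

By Vitali's lemma there are disjoint balls $B_i$ of this form such that the balls $5B_i$ cover almost all of $\frac12B\cap\{W>\delta\}$. They satisfy
$$20B_i\subset B,\qquad\langle W\rangle_{B_i}=\eta,\qquad\langle W\rangle_{5B_i}\le\eta,\qquad\langle W\rangle_{20B_i}\le\eta .$$
In particular, $1+\langle|Du|\rangle_{20B_i}\le3|\xi|/\kappa$.

Fix $\varepsilon_1\in(0,\eta]$. If $B$ is small enough, Lemma 3.1 gives a field $V_i$ on $5B_i$ with
$$\langle|Du-V_i|^{2q}\rangle_{5B_i}^{1/(2q)}\le\varepsilon_1|\xi| .$$
Hence $\langle|V_i-\xi|\rangle_{5B_i}\le2\eta|\xi|$. For $z\in5B_i$, compare $V_i(z)$ with its average over the ball $z+t(5B_i-z)\subset 5B_i$. The Hölder bound on $V_i$ and (3.1) give $|V_i(z)-\xi|\le\delta|\xi|/2$.

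Consequently $W\le2|Du-V_i|/|\xi|$ on $5B_i\cap\{W>\delta\}$, and
$$\int_{5B_i\cap\{W>\delta\}}W^{2q}\le\varepsilon_2|B_i|,\qquad\varepsilon_2:=5^n(2\varepsilon_1)^{2q}. \tag{3.2}$$
Split $B_i$ into the sets $\{W\le\eta/2\}$, $\{\eta/2<W\le1\}$ and $\{W>1\}$. Using (3.2) on the last set, we get
$$\eta|B_i|=\int_{B_i}W\le\tfrac\eta2|B_i|+|B_i\cap\{W>\eta/2\}|+\varepsilon_2|B_i| .$$
Choose $\varepsilon_1$ so that $\varepsilon_2\le\frac\eta4\min\{1,\varepsilon\}$. Then $|B_i|\le\frac4\eta|B_i\cap\{W>\eta/2\}|$. Insert this in (3.2) and sum over $i$. ∎

## 4. Proof of Theorem 1

Define
$$\|f\|_B=\langle|f|^\gamma\rangle_B^{1/\gamma}\ \ \text{if }\gamma>1,\qquad\|f\|_B=\sup_{t>0}\,t\,\frac{|B\cap\{|f|>t\}|}{|B|}\ \ \text{if }\gamma=1 .$$
In both cases $\|f_1+f_2\|_B\le2\|f_1\|_B+2\|f_2\|_B$, a constant $c$ has norm $|c|$, and $\|f\|_{B'}\le\frac{|B|}{|B'|}\|f\|_B$ for $B'\subset B$. Moreover,
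$$\frac{|B\cap\{|f|>t\}|}{|B|}\le\Big(\frac{\|f\|_B}t\Big)^\gamma,\qquad\tfrac14\langle|f|^{1/2}\rangle_B^2\le\|f\|_B\le\langle|f|^2\rangle_B^{1/2}. \tag{4.1}$$

**Lemma 4.1 (excess decay).** *Let $\kappa\in(0,1]$. There are $\sigma\in(0,\frac18)$, $\eta_0\in(0,\frac12)$ and $C_2$ with the following property. Let $B$ be a small ball of radius $r$, and suppose that $|\xi|\ge\kappa$ and $\langle|Du-\xi|\rangle_B\le\eta_0|\xi|$. Then for some $\xi'\in\mathbb R^n$,*
$$\|Du-\xi'\|_{\sigma B}\le\tfrac12\|Du-\xi\|_B+C_2|\xi|\int_{r/4}^{r/2}\theta(t)\,\frac{dt}t .$$

*Proof.* **Step 1: normalization.** Choose $\rho\in(r/4,r/2)$ with $\theta(\rho)\le2\int_{r/4}^{r/2}\theta\,dt/t$. Let $B'$ be the concentric ball of radius $\rho$. Put
$$\lambda=|\xi|,\qquad w=(u-\xi\cdot x)/\lambda,\qquad W=|Dw|,\qquad E=\|W\|_B .$$
By (2.4), $\lambda\le2\langle|Du|\rangle_B\le2r^{-1/(2q)}$. So $2\lambda\le r^{-1/q}$ for small $r$. For $|z|\le\frac12$ define
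$$a(z)=\frac{A_{B'}(\xi+\lambda z)-A_{B'}(\xi)}{g_{B'}(\lambda)} .$$
By (S), there is $\nu=\nu(p,q,L)\in(0,1)$ with $Da\,e\cdot e\ge\nu|e|^2$ and $|Da|\le1/\nu$. Under (M$_\mu$) we also have $|Da(z)-Da(0)|\le\mu(|z|)$.

Let $\delta\in(0,\frac12]$, take $\eta$ from Lemma 3.2, and put $\eta_0=40^{-n}\eta/2$. In Step 2 we choose a Borel map $\hat a:\mathbb R^n\to\mathbb R^n$ with
$$\hat a(z)=a(z)\ \text{ for }|z|\le\delta,\qquad |\hat a(z)|\le C(\nu)|z|\ \text{ for all }z.$$
The field
$$X=\frac{A(x,Du)-G-A_{B'}(\xi)+\langle G\rangle_{B'}}{g_{B'}(\lambda)}$$
is divergence free. Therefore
$$\operatorname{div}\hat a(Dw)=\operatorname{div}F\ \text{ in }B',\qquad F:=\hat a(Dw)-X\in L^2(B'). \tag{4.2}$$

Where $W\le\delta$, the vector $Du$ is admissible for $B'$, so $|F|\le C_\kappa\vartheta_{B'}$. Where $W>\delta$, (S) and (2.5) give $|F|\le C_{\kappa,\delta}W^q$, and hence $|F|^\gamma\le C_{\kappa,\delta}W^{2q}$. Lemma 3.2 and (4.1) now show that, for any $\varepsilon>0$ and sufficiently small $B$,
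$$\langle|F|^\gamma\rangle_{B'}^{1/\gamma}\le C_\kappa\theta(\rho)+C_{\kappa,\delta}\,\eta^{-1}\varepsilon^{1/\gamma}E. \tag{4.3}$$

**Step 2: comparison.** We construct $v\in W^{1,2}(B')\cap W^{2,2}_{\rm loc}(B')$ with two properties. Each derivative $\partial_jv$ solves a linear divergence form equation whose ellipticity constants depend only on $\nu$. In addition,
$$\|Dw-Dv\|_{B'}\le C\,m(\delta)E+C\langle|F|^\gamma\rangle_{B'}^{1/\gamma}, \tag{4.4}$$
where $C=C(n,\nu,\gamma)$ and $m(\delta)\to0$ as $\delta\to0$.

*Cases (a) and (b).* Put
$$M=Da(0),\qquad R(z)=(a(z)-Mz)\mathbf 1_{\{|z|\le\delta\}},\qquad \hat a(z)=Mz+R(z).$$
Then $|R(z)|\le\mu(|z|)|z|\mathbf 1_{\{|z|\le\delta\}}$. In case (b) this gives $\langle|R(Dw)|^\gamma\rangle_B^{1/\gamma}\le\mu(\delta)E$, and we take $m(\delta)=\mu(\delta)$. In case (a),
$$\langle|R(Dw)|\rangle_B\le\sum_{j\ge0}\mu(2^{-j}\delta)\,2^{-j}\delta\,\frac{|B\cap\{W>2^{-j-1}\delta\}|}{|B|}\le2E\sum_{j\ge0}\mu(2^{-j}\delta).$$
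Here we take $m(\delta)=\sum_j\mu(2^{-j}\delta)$. It tends to $0$ because $\mu$ is Dini.

Let $H=(F-R(Dw))\mathbf 1_{B'}$. Let $\varphi$ solve $\operatorname{div}(MD\varphi)=\operatorname{div}H$ in $\mathbb R^n$ with $D\varphi\in L^2$. The map $H\mapsto D\varphi$ is the Fourier multiplier $\zeta\otimes\zeta/(M\zeta\cdot\zeta)$. By Calderón–Zygmund theory it is of weak type $(1,1)$ and bounded on $L^\gamma$ for $\gamma>1$. Thus
$$\|D\varphi\|_{B'}\le C\langle|H|^\gamma\rangle_{B'}^{1/\gamma}.$$
By (4.2), $v=w-\varphi$ solves $\operatorname{div}(MDv)=0$ in $B'$, and (4.4) holds.

*Case (c).* Let $\Pi$ be the nearest point projection onto $\{|z|\le\frac12\}$. Put
$$T(z)=\Pi z-\nu^3a(\Pi z),\qquad\hat a(z)=\nu^{-3}(z-T(z)).$$
We have $|e-\nu^3Da\,e|^2\le(1-\nu^4)|e|^2$. So $T$ is Lipschitz on $\mathbb R^n$ with constant $k_0=\sqrt{1-\nu^4}<1$, and $\hat a$ is Lipschitz and strongly monotone.

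Let $v\in w+W_0^{1,2}(B')$ solve $\operatorname{div}\hat a(Dv)=0$. Difference quotients give $v\in W^{2,2}_{\rm loc}$ and $|\partial_j[T(Dv)]|\le k_0|D\partial_jv|$. Hence $\operatorname{div}((\mathrm{Id}-S_j)D\partial_jv)=0$ for a measurable matrix field $S_j$ with $|S_j|\le k_0$.

Let $\mathcal P$ be the map $H\mapsto D\varphi$, where $\varphi\in W^{1,2}_0(B')$ and $\Delta\varphi=\operatorname{div}H$. It has norm $1$ on $L^2$ and norm at most $C(n)$ on $L^{3/2}$. By interpolation there is $\gamma_0=\gamma_0(n,\nu)\in(1,2)$ with $k_0\|\mathcal P\|_{L^{\gamma_0}\to L^{\gamma_0}}<1$. This is the exponent in Theorem 1(c). By (4.2),
$$Dw-Dv=\mathcal P\big(T(Dw)-T(Dv)+\nu^3F\big).$$
Taking $L^{\gamma_0}$ norms and absorbing gives (4.4) with $m(\delta)=0$.

**Step 3: decay.** In all cases the De Giorgi–Nash–Moser estimates and (4.1) give $\beta=\beta(n,\nu)>0$ with
$$\operatorname*{osc}_{\sigma B}Dv\le C\sigma^\beta\langle|Dv|^{1/2}\rangle_{B'}^2\le C\sigma^\beta\big(E+\|Dw-Dv\|_{B'}\big).$$
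Let $x_0$ be the centre of $B$ and put $\xi'=\xi+\lambda Dv(x_0)$. By (4.3) and (4.4),
$$
\begin{aligned}
\lambda^{-1}\|Du-\xi'\|_{\sigma B}&\le C\sigma^\beta E+C\sigma^{-n}\|Dw-Dv\|_{B'}\\
&\le C\big(\sigma^\beta+\sigma^{-n}m(\delta)+\sigma^{-n}C_{\kappa,\delta}\,\eta^{-1}\varepsilon^{1/\gamma}\big)E+C_\kappa\sigma^{-n}\theta(\rho),
\end{aligned}
$$
where $C=C(n,\nu,\gamma)$. Choose first $\sigma$, then $\delta$ (which fixes $\eta$ and $\eta_0$), and then $\varepsilon$, so that the coefficient of $E$ is at most $\frac12$. ∎

**Lemma 4.2.** *Let $\kappa\in(0,1]$. There are $\varepsilon_0\in(0,1)$ and $C_3$ with the following property. Let $B$ be a small ball of radius $r$ centred at a Lebesgue point $x_0$ of $Du$. If $|\xi|\ge\kappa$ and $\langle|Du-\xi|^2\rangle_B^{1/2}\le\varepsilon_0|\xi|$, then*
$$|Du(x_0)-\xi|\le C_3\big(\langle|Du-\xi|^2\rangle_B^{1/2}+|\xi|I(r)\big)\le|\xi|/2 .$$

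*Proof.* Take $\sigma,\eta_0,C_2$ from Lemma 4.1 for $\kappa/2$. Put $\lambda=|\xi|$, $B_k=\sigma^kB$ and
$$S=\lambda^{-1}\langle|Du-\xi|^2\rangle_B^{1/2}+I(r).$$
The choice of $\varepsilon_0$ and of the threshold makes $S$ as small as we wish. Starting from $\xi_0=\xi$, we construct vectors $\xi_k$ with
$$|\xi_k-\xi|\le\lambda/2,\qquad\langle|Du-\xi_k|\rangle_{B_k}\le\eta_0\lambda/2. \tag{4.5}$$
Write $E_k=\|Du-\xi_k\|_{B_k}$.

Suppose (4.5) holds up to index $k$. Lemma 4.1 provides $\xi_{k+1}$, and
$$E_{j+1}\le\tfrac12E_j+2C_2\lambda\int_{\sigma^jr/4}^{\sigma^jr/2}\theta(t)\,\frac{dt}t\qquad(j\le k).$$
Summing gives $\sum_{j\le k+1}E_j\le CS\lambda$. Since $|\xi_{j+1}-\xi_j|\le2E_{j+1}+2\sigma^{-n}E_j$, it follows that
$$|\xi_{k+1}-\xi|\le C_3S\lambda ,$$
with $C_3$ independent of $k$. For small $S$ this is at most $\lambda/2$.

Next, $2B_{k+1}\subset B_k$ and $\langle|Du|\rangle_{B_k}\le2\lambda$. By (2.6), the function $f=|Du-\xi_{k+1}|$ satisfies $\langle f^2\rangle_{B_{k+1}}\le C\lambda^2$. Hölder's inequality and (4.1) give
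$$\langle f\rangle_{B_{k+1}}\le\langle f^{1/2}\rangle_{B_{k+1}}^{2/3}\langle f^2\rangle_{B_{k+1}}^{1/3}\le CS^{1/3}\lambda ,$$
again with $C$ independent of $k$. For small $S$ this proves (4.5) for $k+1$.

Finally, $E_k\to0$, so by (4.1),
$$|\xi_k-Du(x_0)|^{1/2}\le\langle|Du-\xi_k|^{1/2}\rangle_{B_k}+\langle|Du-Du(x_0)|^{1/2}\rangle_{B_k}\to0 .$$
Hence $|Du(x_0)-\xi|\le C_3S\lambda$. ∎

**Proof of Theorem 1.** *Boundedness of $Du$.* Take $\varepsilon_0$ from Lemma 4.2 for $\kappa=\frac14$. Choose $t\in(0,1)$ and then $\varepsilon>0$ with $C_1t^\alpha+\varepsilon t^{-n/2}\le\varepsilon_0/4$.

Fix a sufficiently small $r$, and a Lebesgue point $x_0$ of $Du$ with $B_r(x_0)\subset\Omega$. Put $B_k=(t/4)^kB_r(x_0)$ and $\Lambda_k=1+\langle|Du|\rangle_{B_k}$. Apply Lemma 3.1 with $4B=B_k$, and let $\xi_k=V(x_0)$. Then
$$|\xi_k|\le C_1\Lambda_k,\qquad\langle|Du-\xi_k|^2\rangle_{B_{k+1}}^{1/2}\le\varepsilon_0\Lambda_k/4 .$$

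If $|\xi_k|<\Lambda_k/4$, then $\Lambda_{k+1}\le1+\Lambda_k/2$. So $\Lambda_k\le2\Lambda_0$ up to and including the first index with $|\xi_k|\ge\Lambda_k/4$. At that index, Lemma 4.2 on $B_{k+1}$ gives $|Du(x_0)|\le3C_1\Lambda_0$. If there is no such index, then $|Du(x_0)|\le2\Lambda_0$. Thus $Du$ is locally bounded, and after shrinking $\Omega$ we may assume that it is bounded.

*Continuity of $Du$.* Let $\Omega'\Subset\Omega$ and put $m_\rho(y)=\langle Du\rangle_{B_\rho(y)}$. Apply Lemma 3.1 on $B_{\rho/t}(y)$, with first $t$ and then $\varepsilon$ small. Since $Du$ is bounded, this shows that
$$\langle|Du-m_\rho(y)|^2\rangle_{B_\rho(y)}\to0\quad\text{as }\rho\to0,\text{ uniformly for }y\in\Omega' .$$
Fix $\kappa\in(0,1]$. By Lemma 4.2 there is $\rho_0>0$ such that, for all Lebesgue points $y\in\Omega'$ and all $\rho\le\rho_0$,
$$|m_\rho(y)|\ge\kappa\quad\Longrightarrow\quad|Du(y)-m_\rho(y)|\le\kappa .$$

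Suppose instead that $|m_\rho(y)|<\kappa$. If $|m_{\rho'}(y)|<\kappa$ for all $\rho'<\rho$, then $|Du(y)|\le\kappa$. Otherwise $|m_{\rho'}(y)|=\kappa$ for some $\rho'<\rho$, and then $|Du(y)|\le2\kappa$.

In every case $|Du(y)-m_\rho(y)|\le3\kappa$. So the continuous functions $m_\rho$ converge to $Du$ in $L^\infty(\Omega')$, and $u\in C^1$. ∎

## 5. Proof of Theorem 3

We work in $\mathbb R^2$ until Section 5.4. For a function $F$ on the whole space, put
$$[F]_\gamma=\int_0^\infty o_\gamma(F,r)\,\frac{dr}r .$$
This seminorm is invariant under translations and dilations. In this section, constants depend only on $n$, $\gamma$ and $\mu$.

### 5.1 The nonlinearity

We choose $f:\mathbb R\to\mathbb R$ with $f(0)=0$ and $K^{-1}\le f'\le K$, and define
$$\pi(t)=\frac{t+f^{-1}(t)}{2t+f^{-1}(t)}\cdot\frac{t-f(-2t)}{2t-f(-2t)}\qquad(t>0).$$

In case (i), let $f(s)=Ks$ for $s\ge0$ and $f(s)=s/K$ for $s\le0$. Then $\pi=\frac{K+2}{2(2K+1)}$, which tends to $\frac14$ as $K\to\infty$. Since $\gamma<2$, we can fix $K$ with $2^\gamma\pi<1$.

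In case (ii), replace $\mu$ by $\min\{\mu,\frac12\}$. Let $K=2$, $f'(s)=1$ for $s\ge0$, and $f'(s)=1-\mu(|s|)$ for $s\le0$. The mean $\bar\mu$ of $\mu$ on $(0,2t)$ is at least $\mu(t)/2$, so
$$2\pi(t)=\frac{6-4\bar\mu}{6-3\bar\mu}\le1-\frac{\mu(t)}{12}.$$
Since $\mu$ is not Dini, $\sum_i\mu(2^{-i}h)=\infty$ for every $h>0$.

Thus, in both cases,
$$2^\gamma\pi(t)\le1\ \text{ for all }t>0,\qquad\prod_{i=1}^\infty2^\gamma\pi(2^{-i}h)=0\ \text{ for all }h>0. \tag{5.1}$$
We use the notation
$$\mathcal D\Psi=(\partial_{22}\Psi,-\partial_{11}\Psi),\qquad d(b,\beta)=\beta-f(b),\qquad P(t)=(-t,t).$$
So $d(\mathcal D\Psi)=0$ is the equation $\partial_{11}\Psi+f(\partial_{22}\Psi)=0$.

### 5.2 One step of the staircase

**Lemma 5.1.** *Let $t>0$ and $N\in\mathbb N$, $N\ge4$. Let $P=(b,\beta)$ satisfy $|b|,|\beta|\le2t$ and $d(P)\ge0$. There is $\chi\in C_c^\infty((0,1)^2)$ with $|D^2\chi|\le Ct$ and $|D^3\chi|\le CtN^4$ such that the grid squares of side $N^{-4}$ in $(0,1)^2$ can be divided into three classes:*

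* *active squares, on which $P+\mathcal D\chi\equiv P(2t)$;*
* *squares on which $d(P+\mathcal D\chi)\equiv0$;*
* *remaining squares, of total area at most $C/N$.*

*If $P=P(t)$, the active squares have total area at most $\pi(t)$.*

*Proof.* First consider a single splitting $P=\lambda P'+(1-\lambda)P''$, with $\lambda\in[0,1]$. Suppose that $P'$ and $P''$ differ in at most one coordinate and that $|P'-P''|\le Ct$. Choose $i\in\{1,2\}$ and $c\in\mathbb R$ with $\mathcal D(cx_i^2/2)=P'-P''$.

Take the $1$-periodic function equal to $1-\lambda$ on $(0,\lambda)$ and to $-\lambda$ on $(\lambda,1)$, and mollify it at scale $1/N$. The result has mean zero. It therefore equals $\psi''$ for a periodic $\psi$ with $|\psi|+|\psi'|+|\psi''|\le C$ and $|\psi'''|\le CN$.

Let $\zeta_N\in C_c^\infty((0,1)^2)$ equal $1$ on $[\frac1N,1-\frac1N]^2$, with $|D^k\zeta_N|\le CN^k$ for $k\le3$. Put
$$\chi_1=c\,\zeta_N(x)N^{-2}\psi(Nx_i).$$
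Then $|D^2\chi_1|\le Ct$ and $|D^3\chi_1|\le CtN^2$.

Consider the grid of side $N^{-2}$. Discard the squares not contained in $[\frac1N,1-\frac1N]^2$, and those on which $Nx_i$ comes within $1/N$ of $\{0,\lambda\}+\mathbb Z$. Their total area is at most $C/N$. On every other square, $P+\mathcal D\chi_1$ is identically $P'$ or $P''$, according to whether $Nx_i$ lies in $(0,\lambda)$ or $(\lambda,1)$ modulo $1$. The squares of the first kind have total area at most $\lambda$.

Apply this construction with $P'=(-2t,\beta)$ and $P''=(f^{-1}(\beta),\beta)$. This is possible because $-2t\le b\le f^{-1}(\beta)$.

In each square of the first kind, add a rescaled copy of the construction for the splitting of $(-2t,\beta)$ into $P(2t)$ and $(-2t,f(-2t))$. The rescaling is the one that preserves second derivatives. This splitting is possible because $f(-2t)\le f(b)\le\beta\le2t$.

The function $d$ vanishes at $(f^{-1}(\beta),\beta)$ and at $(-2t,f(-2t))$. For $P=P(t)$, the two weights $\lambda$ are the two factors in $\pi(t)$. ∎

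### 5.3 The building block

**Lemma 5.2.** *Let $h\le\frac14$ be an integer power of $2$. There are $\Psi,F\in C_c^\infty(B_2)$ and $k\in C^\infty(\mathbb R)$ with the following properties.*

1. *$\Delta\Psi+k(\partial_{22}\Psi)+F=0$.*
2. *$|\partial_{11}\Psi|+|\partial_{22}\Psi|+|F|\le Ch$, $\ |\partial_{12}\Psi|\le1+Ch$, and $\partial_{12}\Psi(0)=1$.*
3. *$k(0)=0$, $|k|\le Ch$ and $K^{-1}\le1+k'\le K$. In case (ii), $|k'(s)-k'(s')|\le3\mu(|s-s'|)$.*
4. *$[F]_\gamma\le Ch^{1/2}$.*

*Proof.* By (5.1), we can choose $m\ge2$ so that the numbers $t_i=2^{i-m}h$, $0\le i\le m$, satisfy
$$\prod_{i=1}^{m-1}2^\gamma\pi(t_i)\le h. \tag{5.2}$$
Put $\tau=t_0$.

**Step 1: a slowly varying profile.** Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $M\ge1$ let
$$U=x_1x_2\,\psi\big(M^{-1}\log(1/|x|)\big).$$
This is a variant of the classical example $x_1x_2\log|x|$. It is supported in $B_{1/2}$ and equals $x_1x_2$ on $B_{e^{-2M}}$. For an absolute constant $C_0\ge1$,
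$$|\partial_{11}U|+|\partial_{22}U|\le C_0/M,\qquad|\partial_{12}U|\le1+C_0/M,\qquad|D^3U|\le C_0e^{2M}/M .$$
Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Fix $c_0\in(0,1)$ with $|D^2(c_0|x|^2\zeta)|\le1$. Put
$$M=\frac{C_0}{c_0\tau},\qquad\Psi_0=U-c_0\tau|x|^2\zeta,\qquad F_0=\min\{d(\mathcal D\Psi_0),0\}.$$

Both components of $\mathcal D\Psi_0$ are bounded by $2\tau$. On $B_{1/2}$ we have $\partial_{11}\Psi_0<0$ and $\partial_{22}\Psi_0<0$, so $F_0=0$ there. Since $U$ is supported in $B_{1/2}$,
$$|F_0|+\operatorname{Lip}F_0\le C\tau. \tag{5.3}$$
Let $\ell_0=e^{-3M}$. Since $e^{-M}\le\tau\le h$, the oscillation of $\mathcal D\Psi_0$ on any square of side $\ell_0$ is at most $Ch\tau$.

**Step 2: the microstructure.** Put $\ell_{i+1}=t_i^4\ell_i$. Call the squares of the grid $\ell_i\mathbb Z^2$ squares of *level $i$*. These grids are nested. For a square $Q$ of level $0$, let $P_Q$ be the value of $\mathcal D\Psi_0$ at its centre. Call $Q$ active if $d(P_Q)>0$.

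For $i=0,\dots,m-1$ in turn, place the function $\ell_i^2\chi((x-y)/\ell_i)$ in each active square $Q=y+(0,\ell_i)^2$ of level $i$. Here $\chi$ comes from Lemma 5.1 with $t=t_i$ and $N=1/t_i$. We take $P=P_Q$ if $i=0$, and $P=P(t_i)$ if $i\ge1$. The active subsquares provided by the lemma are the active squares of level $i+1$.

Let $\Xi$ be the sum of all these functions, and put $\Psi=\Psi_0+\Xi\in C_c^\infty(B_2)$. Then
$$|D^2\Xi|\le C\sum_it_i\le Ch,\qquad|D^3\Psi|\le\frac{C\tau}{\ell_0}+C\sum_{i<m}\frac{t_i}{\ell_{i+1}}\le\frac{Ch}{\ell_m}. \tag{5.4}$$
The function $\Xi$ vanishes near the grid vertex $0$. This proves the statements about $\Psi$ in property 2.

**Step 3: the functions $k$ and $F$.** Fix $C_4$ with $|\partial_{22}\Psi|\le C_4h$. Define $k$ by $k(0)=0$, with $k'$ a mollification of
$$(f'(s)-1)\,\max\big\{0,\min\{1,\,2-|s|/(C_4h)\}\big\}.$$
Take the mollification so fine that $|s+k(s)-f(s)|\le h\tau$ for $|s|\le C_4h$.

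The bounds on $k$ and $1+k'$ in property 3 are immediate. In case (ii), concavity of $\mu$ gives
$$|k'(s)-k'(s')|\le\mu(|s-s'|)+\mu(2C_4h)\min\Big\{1,\frac{|s-s'|}{C_4h}\Big\}\le3\mu(|s-s'|).$$
Define $F$ by property 1. Then $F\in C_c^\infty(B_2)$, $|F|\le Ch$ and $|F-d(\mathcal D\Psi)|\le h\tau$. By (5.4), $\operatorname{Lip}F\le Ch/\ell_m$.

**Step 4: the mean oscillation of $F$.** Let $Z=d(P_Q+\mathcal D\Xi)$ on each active square $Q$ of level $0$, and $Z=0$ elsewhere. We claim that
$$|F-F_0-Z|\le Ch\tau. \tag{5.5}$$
Indeed, on an active square of level $0$, the oscillation bound of Step 1 gives $|F_0|+|d(\mathcal D\Psi)-Z|\le Ch\tau$. On an inactive one, $\Xi=0$ and $0\le d(\mathcal D\Psi_0)-F_0\le Ch\tau$.

Let $e_i$ be the maximum of $t_i^{-\gamma}\langle|Z|^\gamma\rangle_Q$ over the active squares $Q$ of level $i$, with $e_i=0$ if there are none. On an inactive square of level $i$, only functions placed at levels below $i$ contribute to $\Xi$. So $|Z|\le Ct_i$ there. Lemma 5.1 therefore gives
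$$e_m\le C,\qquad e_i\le2^\gamma\pi(t_i)e_{i+1}+Ct_i\quad(1\le i<m),\qquad e_0\le2^\gamma e_1+Ct_0 .$$
By (5.1) and (5.2), $e_i\le C$ for all $i$, and $e_0\le Ch$.

Hence $\langle|Z|^\gamma\rangle_Q\le Ct_i^\gamma$ on every square of level $i$, and $\langle|Z|^\gamma\rangle_Q\le Ch\tau^\gamma$ on every square of level $0$. A disc of radius $r\ge\ell_i$ is covered by squares of level $i$ of total area at most $Cr^2$. Combining this with (5.3), (5.5) and Step 3, we obtain
$$
o_\gamma(F,r)\le C\begin{cases}
hr/\ell_m,&r\le\ell_m,\\
t_i,&\ell_i\le r\le\ell_{i-1},\ \ 1\le i\le m,\\
\tau(h^{1/\gamma}+r),&\ell_0\le r\le1,\\
hr^{-2/\gamma},&r\ge1 .
\end{cases}
$$
We have $\log(\ell_{i-1}/\ell_i)=4\log(1/t_{i-1})$ and $\tau\log(1/\ell_0)=3\tau M\le C$. Therefore
$$[F]_\gamma\le C\big(h+h\log(1/h)+h^{1/\gamma}\big)\le Ch^{1/2}.$$
This is property 4. ∎

### 5.4 Assembly

Let $\Psi_j,F_j,k_j$ be given by Lemma 5.2 for $h_j=2^{-j}$, $j\ge j_0$, where $j_0$ is large. Put $y_j=(2^{-j},0)$ and $r_j=2^{-j-4}$. The discs $B_{4r_j}(y_j)$ are disjoint. Define
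$$\Psi^*=\sum_jr_j^2\,\Psi_j\Big(\frac{x-y_j}{r_j}\Big),\qquad F^*=\sum_jF_j\Big(\frac{x-y_j}{r_j}\Big),\qquad\zeta_j=\zeta\Big(\frac{x-y_j}{4r_j}\Big).$$
Regard these as functions on $\mathbb R^n$ that are independent of $x_3,\dots,x_n$. Then $\Psi^*\in C^{1,1}$.

**The solution.** Put $u=x_2+\partial_2\Psi^*$. It is Lipschitz, and $\frac12\le|Du|\le3$ almost everywhere if $j_0$ is large. It is smooth near each $y_j$, with $\partial_1u(y_j)=1$. On the other hand, $\partial_1u=0$ for $x_1<0$. So $u$ is not $C^1$ near the origin.

**The equation.** Choose $\rho\in C_c^\infty(\{\frac18<|\xi|<5\})$ with $0\le\rho\le1$ and $\rho=1$ on $\{\frac14\le|\xi|\le4\}$. Set $A=D_\xi\mathcal E$, where
$$\mathcal E(x,\xi)=\tfrac12|\xi|^2+\rho(\xi)\Big[F^*(x)\xi_2+\sum_j\zeta_j(x)\int_0^{\xi_2-1}k_j(s)\,ds\Big].$$
The field $A$ is smooth in $\xi$. It is jointly continuous, because $|A(x,\xi)-\xi|\le Ch_j$ over the $j$-th disc. By property 1 and $k_j(0)=0$,
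$$A(x,Du)=(\partial_{12}\Psi^*,\,1-\partial_{11}\Psi^*,\,0,\dots,0)\quad\text{a.e.}$$
This field is divergence free in the sense of distributions.

**Conditions (S) and (M).** We have
$$D_\xi A=\mathrm{Id}+\rho(\xi)\sum_j\zeta_j(x)k_j'(\xi_2-1)\,e_2\otimes e_2+\mathcal R,\qquad|\mathcal R|\le Ch_{j_0},\quad|D_\xi\mathcal R|\le C .$$
For large $j_0$ the eigenvalues of $D_\xi A$ lie in $[\frac1{2K},2K]$. Since $A(x,0)=0$, (S) holds with $g(x,t)=t$ and $L=4K$.

In case (ii), $D_\xi A(x,\cdot)$ has modulus $C\mu$, by property 3 and the inequality $\min\{t,1\}\le\mu(t)/\mu(1)$. The left side of (M$_\mu$) vanishes for $|\xi|\ge10$. For $|\xi|\le10$ we have $\mu(|z|)\le10\mu(|z|/|\xi|)$. So (M$_{C\mu}$) holds.

**The Dini condition.** For every ball $B$,
$$\sup_{\xi\ne0}\frac{|A(x,\xi)-A_B(\xi)|}{|A|_B(\xi)}\le C|F^*(x)-\langle F^*\rangle_B|+C\sum_jh_j|\zeta_j(x)-\langle\zeta_j\rangle_B| .$$
For functions of $(x_1,x_2)$, the mean oscillation over a ball in $\mathbb R^n$ is at most $C(n)$ times that over the projected disc. So (D$_\gamma$) holds, and (DMA1)$_\gamma$ holds with $\omega=0$, with
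$$\int_0^1\theta(r)\,\frac{dr}r\le C\sum_j\big([F_j]_\gamma+h_j[\zeta]_\gamma\big)\le C\sum_j2^{-j/2}<\infty .$$
This proves Theorem 3. ∎

## 6. Proofs of Corollary 2 and Proposition 4

**Proof of Corollary 2.** By Spanne's theorem [Sp], a function $f\in\mathrm{DMO}_1$ has a continuous representative, and $\operatorname{osc}_{B_r}f\le C\int_0^ro_1(f,t)\,dt/t$.

The three fields satisfy (S), with $g$ equal to $t^{p-1}$, $t^{p(x)-1}$ and $(1+a(x)\log(1+t))t^{p-1}$, respectively. In each case $|D_\xi^2A|\le Cg(x,|\xi|)/|\xi|^2$. So (M$_\mu$) holds with $\mu(t)=Ct$.

Let $b$ denote $\mathbf M$, $p$ or $a$, respectively. Put $\ell(r)=1$ in the first case and $\ell(r)=\log(e/r)$ in the other two. Vectors $\xi$ admissible for $B_r$ satisfy $|\xi|\le Cr^{-n}$. For such $\xi$ and $x,y,z\in B_r$, the mean value theorem gives
$$|A(x,\xi)-A(y,\xi)|\le C\ell(r)\,|b(x)-b(y)|\,(1+|A(z,\xi)|).$$
In the second case this uses two facts. The function $t^{\inf p-1}|\log t|$ is bounded on $(0,1]$. Also $\operatorname{osc}_{B_r}p\le C/\log(e/r)$, so $|\xi|^{\operatorname{osc}_{B_r}p}\le C$.

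Averaging in $y$ and $z$ shows that (D$_1$) holds with $\theta(r)=C\ell(r)o_1(b,r)+o_1(G,r)$. Theorem 1(a) applies. ∎

**Proof of Proposition 4.** Fix a nonzero $b\in C_c^\infty((0,1)^n)$. For large $j$, put $M=2^j$, $\ell=2^{-M}$, $\delta=M^{-\gamma/n}$, and
$$a_j(x)=\sum_{y\in\ell\mathbb Z^n\cap[0,1)^n}b\Big(\frac{x-y}{\delta\ell}\Big).$$
The Lipschitz constant of $a_j$ and the density of its support give
$$
o_\gamma(a_j,r)\le C\begin{cases}
r/(\delta\ell),&r\le\delta\ell,\\
(\delta\ell/r)^{n/\gamma},&\delta\ell\le r\le\ell,\\
\delta^{n/\gamma}=1/M,&\ell\le r\le1,\\
r^{-n/\gamma},&r\ge1 .
\end{cases}
$$
Hence $[a_j]_\gamma\le C$.

Now let $\gamma'>\gamma$, and let $B\subset(0,1)^n$ be a ball of radius $r\in[2\sqrt n\,\ell,\frac12]$. For large $j$, the function $a_j$ vanishes on at least half of $B$. Therefore
$$\big\langle|a_j-\langle a_j\rangle_B|^{\gamma'}\big\rangle_B^{1/\gamma'}\ge\tfrac13\langle|a_j|^{\gamma'}\rangle_B^{1/\gamma'}\ge c\,\delta^{n/\gamma'}=cM^{-\gamma/\gamma'} .$$
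These radii contribute at least $cM^{1-\gamma/\gamma'}$ to the Dini integral.

Rescale the functions $j^{-2}a_j$ into disjoint subcubes of the unit cube, and let $a$ be their sum. Then $[a]_\gamma\le C\sum_jj^{-2}<\infty$. On the other hand, for all large $j$,
$$\int_0^1o_{\gamma'}(a,r)\,\frac{dr}r\ge c\,j^{-2}\,2^{j(1-\gamma/\gamma')} .$$
The right side is unbounded in $j$, so $a\notin\mathrm{DMO}_{\gamma'}$. ∎
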